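\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathscr G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}

\title{On volumes of Euclidean balls and the failure of cold start MCMC\\ for unimodal posteriors with Gaussian priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Bandeira, Maillard, Nickl and Wang that local MCMC methods may need exponential time to reach the bulk of a unimodal posterior in non-linear regression with a Gaussian prior. The isotropic and the Whittle-Mat\'ern prior are covered by one argument, which uses no Gaussian small ball estimates, metric entropy bounds or isoperimetry. It compares the posterior with Lebesgue measure, and needs only the scaling of volumes of balls and one Gamma integral. The slow initialiser can be chosen independently of the data, and the known consequences for pCN and MALA are recovered.
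\end{abstract}

\section{Introduction}

Bayesian inference in $D$ dimensions usually relies on running a Markov chain whose invariant law is the posterior. Such Markov chain Monte Carlo (MCMC) methods are provably fast for smooth, strongly log-concave targets \cite{D17,DM19}, and they are well known to be slowed down by secondary modes. Bandeira, Maillard, Nickl and Wang \cite{BMNW} showed that slowness does not require a secondary mode. They constructed regression models with Gaussian priors, and with $D$ proportional to the sample size $N$, in which the likelihood increases towards the ground truth and yet a chain with small steps needs a time exponential in $N$ to get there.

The obstruction is a free energy barrier. It involves a starting region $\cS$, a target region $\cT$ and a barrier $\cW$, such that
\begin{itemize}
\item[$(i)$] the posterior concentrates on $\cT$;
\item[$(ii)$] a chain with small steps must visit $\cW$ on its way from $\cS$ to $\cT$;
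\item[$(iii)$] the posterior mass of $\cW$ is exponentially smaller than that of $\cS$.
\end{itemize}
Most of the work in \cite{BMNW} goes into $(i)$ and $(iii)$, which are deduced from estimates for prior probabilities of balls. For the Whittle-Mat\'ern prior these come from two-sided entropy bounds for Sobolev balls, the small ball theory of \cite{LL99}, and the Gaussian isoperimetric inequality, which transfers the estimates to the truncated prior. The isotropic prior needs a separate computation, and Gaussian concentration is used to control the tails.

The purpose of this article is to show that these prior probabilities never have to be computed. Two observations replace them. First, on the scale $\delta$ at which the barrier is to be built, both prior \emph{densities} are constant up to a factor $e^{O(D)}$. Shrinking a ball by a factor $e^{-K}$ divides its volume by $e^{KD}$, so for a large constant $K$ the prior is negligible in comparison. Second, if the negative log-likelihood grows linearly at infinity, then the likelihood itself controls all tails. We may therefore measure every set against Lebesgue measure, and neither the prior nor the posterior has to be normalised. The complete proof is in Sections~\ref{sec:G}--\ref{sec:end} and relies on no result from the literature.

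Several ingredients are borrowed. The radial form of the regression map, with a profile that is first steep and then shallow, is that of \cite{BMNW}, whose proof is the only earlier one known to us. Bounding hitting times by the mass of a bottleneck is classical \cite{J03}, and was developed for free energy wells in \cite{BGJ20,BWZ20}. We combine it with the fact, familiar from warm start analyses \cite{LS93}, that domination by an invariant measure persists along the chain. The picture of a narrow spike on a wide slab, with a search time governed by their volume ratio, appears informally in the nested sampling literature; see \cite{S06} and \cite[Section~1.1]{B14}. Comparing a prior with Lebesgue measure is routine in finite-dimensional Bayesian asymptotics \cite{GGV00}. Our contribution is to notice that this crude comparison suffices here, even for the Whittle-Mat\'ern prior, once the profile is suitably chosen.

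The lower bounds complement polynomial-time guarantees for non-linear inverse problems that assume a good initialiser \cite{NW20,BN21}; see \cite{W26} for recent work on finding one. Obstructions of other kinds include query lower bounds \cite{HZ25} and local modes caused by heavy-tailed data \cite{AGR26}. Like those of \cite{BMNW}, our results concern local chains only.

\section{The flat prior: an illustrative example}

This section motivates the construction and is not used in the proofs. Let $K$ be a large constant, put $t=e^{-K}$, and define
\begin{equation}\label{w}
w(x)=4K\min\{x/t,1\}^2+3\max\{x-t,0\},\qquad x\ge0 .
\end{equation}
The density proportional to $e^{-Dw(\|\theta\|)}$ on $\R^D$ is strictly decreasing in $\|\theta\|$. In polar coordinates the radius $x$ receives, to leading exponential order, the weight $e^{DF(x)}$, where $F(x)=\log x-w(x)$ is the free entropy. Up to errors bounded independently of $K$, its values are as follows.
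\[
\begin{array}{c|cccc}
\text{region}&\text{target}&\text{barrier}&\text{start}&\text{tail}\\ \hline
x& t/2& [t,2t]& [1,2]&[K,\infty)\\
F(x)&-2K&-5K&-4K&\le-6K
\end{array}
\]
Thus the target outweighs the start, which outweighs both the barrier and the tail, each time by a margin of at least $K$. A perturbation of $F$ that is small compared with $K$ cannot change this order. We will see that the prior and the observation noise are such perturbations.

\section{Main results for regression with Gaussian priors}\label{sec:main}

We work in the setting of \cite[Section~3]{BMNW}. The data $Z^{(N)}=(Y_i,X_i)_{i=1}^N$ follow the model
\begin{equation}\label{model}
Y_i=\G(\theta)(X_i)+\varepsilon_i,\qquad i=1,\dots,N,
\end{equation}
where the $X_i$ are uniform on a bounded set $\mathcal X\subset\R^d$ of volume one, the $\varepsilon_i$ are $\cN(0,1)$, all these variables are independent, and $\G:\R^D\to L^2(\mathcal X)$. The ground truth is $\theta_0=0$, and $P_0^N$, $\mathrm E_0^N$ denote the corresponding law and expectation. The regime is $D/N\simeq\kappa>0$, of which we use only that
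\[
0<\kappa_-\le D/N\le\kappa_+<\infty
\]
for fixed constants $\kappa_\pm$. `With high probability' means with probability tending to one as $N\to\infty$. The log-likelihood and its mean are
\[
\ell_N(\theta)=-\frac12\sum_{i=1}^N\big(Y_i-\G(\theta)(X_i)\big)^2,\qquad \ell(\theta)=\mathrm E_0^N\ell_N(\theta).
\]
For a prior density $\pi$, the posterior $\Pi(\cdot|Z^{(N)})$ has density $\pi(\theta|Z^{(N)})\propto e^{\ell_N(\theta)}\pi(\theta)$.

\subsection{Hardness of posterior computation}

The prior is $\cN(0,\Sigma)$, with one of the following two covariances and an associated exponent $b$:
\begin{align*}
\text{a)}\quad&\Sigma=I_D/D, && b=0;\\
\text{b)}\quad&\Sigma=\Sigma_\alpha=\mathrm{diag}\big(i^{-2\alpha/d}:1\le i\le D\big),\quad\alpha>d/2, && b=\alpha/d-1/2 .
\end{align*}
Case b) is the truncated $\alpha$-regular (Whittle-Mat\'ern type) prior. With $\|\cdot\|$ the Euclidean norm, write
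\[
B_r=\{\theta:\|\theta\|\le r\},\qquad \Theta_{r,\epsilon}=\{\theta:r<\|\theta\|<r+\epsilon\}.
\]
For a Markov chain $(\vartheta_k:k\ge0)$ let $\tau_{B_s}=\inf\{k:\vartheta_k\in B_s\}$. Its kernel $\cP_N$ may depend measurably on the data, and is local in the following sense.

\begin{assumption}\label{ass}
\textbf{i)} The posterior is invariant for $\cP_N$.

\textbf{ii)} For a constant $c_0>0$ and sequences $L=L_N>0$, $\eta=\eta_N>0$, with high $P_0^N$-probability,
\[
\sup_{\theta\in B_L}\cP_N\big(\theta,\{\vartheta:\|\vartheta-\theta\|\ge\eta/2\}\big)\le e^{-c_0N}.
\]
\end{assumption}

The next two statements contain the two main theorems of \cite[Section~3.1]{BMNW}.

\begin{theorem}\label{a}
For the prior a) there are a map $\G$ and constants $s\in(0,1/3)$, $\epsilon>0$ with the following properties.

\textbf{i)} The function $\ell$ is Lipschitz, radially symmetric and strictly decreasing in $\|\theta\|$, so $0$ is its only mode. It is strongly concave on $B_s$, so $e^{\ell}$ is log-concave there.

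\textbf{ii)} For each fixed $r>0$, with high probability $\ell_N$ and $\pi(\cdot|Z^{(N)})$ are strictly decreasing functions of $\|\theta\|$ on $\{\|\theta\|\ge r\}$.

\textbf{iii)} $\Pi(B_s|Z^{(N)})\to1$ in probability.

\textbf{iv)} If Assumption~\ref{ass} holds with $c_0>0$, $L=1+\epsilon$ and $\eta_N\in(0,s)$, then there are non-random initialisers $\vartheta_0\in\Theta_{2/3,\epsilon}$ such that, with high probability under the joint law of data and chain,
\begin{equation}\label{time}
\tau_{B_s}\ge\exp\big(\min\{c_0,1\}N/2\big).
\end{equation}
\end{theorem}

\begin{theorem}\label{b}
For the prior b) there are a map $\G$ and constants $s_b\in(0,1/2)$, $\epsilon,C>0$ such that the following holds with $s=s_bN^{-b}$.

\textbf{i)} The function $\ell$ has all the properties listed in Theorem~\ref{a}~i).

\textbf{ii)} The function $\ell_N$ is radially symmetric. For each fixed $r>0$, with high probability $\ell_N$ and $\pi(\cdot|Z^{(N)})$ are strictly decreasing along every ray from $0$ within $\{\|\theta\|\ge rN^{-b}\}$.

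\textbf{iii)} $\Pi(B_s|Z^{(N)})\to1$ in probability.

\textbf{iv)} If Assumption~\ref{ass} holds with $c_0>0$, $L=C\sqrt N$ and $\eta_N\in(0,s)$, then there are non-random initialisers $\vartheta_0\in\Theta_{N^{-b},\epsilon N^{-b}}$ such that \eqref{time} holds with high probability under the joint law of data and chain.
\end{theorem}

\begin{remark}
In \cite{BMNW} the second theorem has $\min\{c_0,\nu\}$ in the exponent, for some $\nu=\nu(\kappa,\alpha,d)>0$, and the initialiser is selected after the data are drawn. Here $\nu=1$, and all but a vanishing fraction of the volume of $\Theta_{N^{-b},N^{-b}}$ consists of valid initialisers. Moreover, the proof needs the step-size bound only on a ball of radius $O(N^{-b})$, and parts iii) and iv) use nothing about the prior except the inequalities \eqref{flat} below.
\end{remark}

\subsection{Consequences for pCN and MALA}\label{sec:alg}

Our map $\G$ differs from the one in \cite{BMNW}, so we check that their applications to concrete algorithms still follow. With $\xi\sim\cN(0,I_D)$, the preconditioned Crank-Nicolson (pCN) and Metropolis-adjusted Langevin (MALA) algorithms propose, from the state $\theta$,
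\[
\sqrt{1-\beta}\,\theta+\sqrt\beta\,\Sigma^{1/2}\xi
\qquad\text{and}\qquad
\theta+\gamma\nabla\log\pi(\theta|Z^{(N)})+\sqrt{2\gamma}\,\xi ,
\]
respectively. The gradient is set to zero on the null set where it does not exist. A Metropolis-Hastings step then makes the posterior invariant.

\begin{corollary}\label{cor}
Let $\G$ and $s$ be those constructed for Theorem~\ref{a} or~\ref{b}. There are $c_1,c_2>0$ such that the following holds. Consider pCN with $\beta\le c_1$ in case a) or $\beta\le c_1N^{-1-2b}$ in case b), or MALA with $\gamma\le c_1N^{-1-2b}$ in either case. Then for suitable non-random $\vartheta_0\in\Theta_{N^{-b},N^{-b}}$ we have $\tau_{B_s}\ge e^{c_2D}$ with high probability.
\end{corollary}

These are the step-size ranges of \cite{BMNW}, except for MALA in case b), where they require the stronger condition $\gamma\le c_1N^{-1-b-2\alpha}$.

\section{Proofs of the main results}

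We treat both priors at once. Section~\ref{sec:G} defines $\G$, Section~\ref{sec:post} compares the posterior with Lebesgue measure, Section~\ref{sec:hit} bounds the hitting time, and Section~\ref{sec:end} deduces the theorems. Corollary~\ref{cor} is proved in Section~\ref{sec:algpf}.

\subsection{The choice of $\G$}\label{sec:G}

Put $\delta=N^{-b}$ and $A=2\kappa_+^{2b}$. In both cases the largest eigenvalue of $\Sigma^{-1}$ is $D^{1+2b}$. For $\theta\in B_{2\delta}$ this gives $\frac12\theta^T\Sigma^{-1}\theta\le2\delta^2D^{1+2b}\le AD$. Hence
\begin{equation}\label{flat}
\pi\le\pi(0)\ \text{ on }\R^D,\qquad \pi\ge e^{-AD}\pi(0)\ \text{ on }B_{2\delta}.
\end{equation}
Fix
\[
K=A+12+1/\kappa_-,\qquad t=e^{-K},\qquad s=t\delta,
\]
and let $w$ be as in \eqref{w}. From now on $x=x(\theta)=\|\theta\|/\delta$ denotes the rescaled radius, so that the target is $\cT=B_s=\{x\le t\}$. We take $\G(\theta)$ to be the constant function on $\mathcal X$ with value
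\[
\G(\theta)=\sqrt{2Dw(x)/N}.
\]
Since $\G(0)=0$, we have $Y_i=\varepsilon_i$ under $P_0^N$. Expanding the square gives
\begin{equation}\label{lik}
\ell_N(\theta)-\ell_N(0)=-D\Big(w(x)-2\zeta\sqrt{w(x)}\Big),\qquad
\zeta=\frac1{\sqrt{2DN}}\sum_{i=1}^N\varepsilon_i\sim\cN\Big(0,\frac1{2D}\Big).
\end{equation}
The posterior thus depends on the data only through $\zeta$, and the event $E=\{|\zeta|\le1/(4K+1)\}$ has high probability.

\subsection{Bounds for the posterior measure}\label{sec:post}

Let $\lambda$ be Lebesgue measure divided by the volume of $B_\delta$. Then
\begin{equation}\label{vol}
\lambda(x\le r)=r^D,\qquad \int_{\R^D} e^{-Dx}\,d\lambda=\int_0^\infty e^{-Dr}Dr^{D-1}\,dr=\frac{D!}{D^D}\le1 .
\end{equation}
The posterior is a constant multiple of the measure
\[
dM=p\,d\lambda,\qquad p(\theta)=e^{\ell_N(\theta)-\ell_N(0)}\,\frac{\pi(\theta)}{\pi(0)} .
\]
Define the starting region and the barrier, in which we include the tail, by
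\[
\cS=\{1<x<2\},\qquad \cW=\{t<x\le2t\}\cup\{x>K\},
\]
and let $U$ be the uniform distribution on $\cS$.

\begin{lemma}\label{mass}
On the event $E$,
\[
\Pi(B_s^c|Z^{(N)})\le e^{-KD},\qquad M(\cW)\le2e^{(3-5K)D},\qquad U\le e^{(4K+A+9)D}M,
\]
the last being an inequality between measures.
\end{lemma}

\begin{proof}
Since $w(x)\le4K+3x$, the noise term in \eqref{lik} satisfies $|2\zeta\sqrt{w(x)}|\le|\zeta|(1+w(x))\le1+x$ on $E$. For $x\ge t$ we also have $w(x)\ge4K+3x-1$. Together with \eqref{flat} this yields
\begin{align}
p&\le e^{(2-4K-2x)D}&&\text{for }x\ge t,\label{up}\\
p&\ge e^{-(w(x)+A+3)D}&&\text{for }x\le2.\label{low}
\end{align}
By \eqref{up} and the integral in \eqref{vol}, for every $r\ge t$,
\begin{equation}\label{tail}
M(x>r)\le e^{(2-4K-r)D}\int e^{-Dx}\,d\lambda\le e^{(2-4K-r)D}.
\end{equation}

\emph{The target.} For $x\le t/2$ we have $w(x)\le K$, so \eqref{low} gives
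\[
M(x\le t/2)\ge e^{-(K+A+3)D}(t/2)^D\ge e^{-(2K+A+4)D}.
\]
Dividing \eqref{tail}, with $r=t$, by this bound shows that $\Pi(B_s^c|Z^{(N)})\le e^{(A+6-2K)D}\le e^{-KD}$.

\emph{The barrier.} By \eqref{up}, $M(t<x\le2t)\le e^{(2-4K)D}(2t)^D\le e^{(3-5K)D}$. Adding \eqref{tail} with $r=K$ gives the second claim.

\emph{The start.} On $\cS$ we have $w(x)\le4K+6$, so $p\ge e^{-(4K+A+9)D}$ there by \eqref{low}. Since $\lambda(\cS)=2^D-1\ge1$, the $\lambda$-density of $U$ is at most $1_{\cS}\le e^{(4K+A+9)D}p$.
\end{proof}

\subsection{Bounds for hitting times}\label{sec:hit}

\begin{proposition}\label{hit}
Fix data in $E$, let the posterior be invariant for $\cP_N$, and put
\[
q=\sup_{\theta\in B_{K\delta}}\cP_N\big(\theta,\{\vartheta:\|\vartheta-\theta\|>s\}\big).
\]
Then the chain started from $\vartheta_0\sim U$ satisfies $\Pr(\tau_{B_s}\le n)\le n\,(q+2e^{-N})$ for all $n\in\mathbb N$.
\end{proposition}

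\begin{proof}
The measure $M$ is invariant, so applying $\cP_N^k$ to the last inequality of Lemma~\ref{mass} gives $U\cP_N^k\le e^{(4K+A+9)D}M$. Therefore, for every $k\ge0$,
\[
\Pr(\vartheta_k\in\cW)\le e^{(4K+A+9)D}M(\cW)\le2e^{(A+12-K)D}=2e^{-D/\kappa_-}\le2e^{-N}.
\]
If $\tau_{B_s}\le n$, then $\vartheta_k\notin B_s$ and $\vartheta_{k+1}\in B_s$ for some $0\le k<n$. Either $\vartheta_k\in\cW$, or else $2s<\|\vartheta_k\|\le K\delta$. In the second case the chain makes a step longer than $s$ from a point of $B_{K\delta}$, which for each $k$ has probability at most $q$. A union bound over $k$ finishes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{a} and \ref{b}}\label{sec:end}

In case a), where $\delta=1$, take $\epsilon=K-1$. In case b) take $s_b=t$, $\epsilon=1$ and $C=K$. In both cases $t<1/3$, the set $\cS=\Theta_{\delta,\delta}$ is contained in the annulus named in part iv), and $L\ge K\delta$.

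\textbf{Part i).} Taking expectations in \eqref{lik} gives $\ell(\theta)=-N/2-Dw(\|\theta\|/\delta)$. The function $w$ is Lipschitz and strictly increasing, and on $B_s$ we have $\ell(\theta)=-N/2-4KD\|\theta\|^2/s^2$.

\textbf{Part ii).} By \eqref{lik}, $\ell_N(\theta)$ equals $-D(\sqrt{w(x)}-\zeta)^2$ plus a term not depending on $\theta$. It is therefore strictly decreasing in $x\ge r$ whenever $\zeta\le\sqrt{w(r)}$, an event of high probability. The prior density decreases along rays from $0$, and in case a) it is radial. The claims about $\pi(\cdot|Z^{(N)})$ follow.

\textbf{Part iii).} This is the first inequality of Lemma~\ref{mass}.

\textbf{Part iv).} Since $L\ge K\delta$ and $\eta/2<s$, Assumption~\ref{ass} shows that the event $E'=E\cap\{q\le e^{-c_0N}\}$ has high probability. Let $m=\min\{c_0,1\}$, and let $f_N(\theta)$ be the probability, under the joint law of the data and the chain started at $\theta$, that $\tau_{B_s}<e^{mN/2}$. As $U$ does not depend on the data, Fubini's theorem and Proposition~\ref{hit} give
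\[
\int f_N\,dU\le u_N:=1-P_0^N(E')+3e^{-mN/2}\longrightarrow0 .
\]
By Markov's inequality, $f_N\le\sqrt{u_N}$ outside a set of $U$-measure at most $\sqrt{u_N}$. Any $\vartheta_0\in\cS$ outside this set satisfies \eqref{time} with high probability. \qed

\begin{remark}[Bounded regression maps]
The theorems do not require $\G$ to be bounded, but the example in \cite{BMNW} is. Ours can be made bounded as follows. The ball $B_\delta$ contains a cube of side $2\delta/\sqrt D$, and $D!\ge(D/e)^D$ gives $\pi(0)\ge3^{-D}(D/e)^{(b+1/2)D}$. Hence $\pi(0)\,\mathrm{vol}(B_\delta)\ge e^{-A'D}$ for a constant $A'\ge0$, that is, $\int\pi/\pi(0)\,d\lambda\le e^{A'D}$. Replace $w(x)$ by $w(\min\{x,R\})$ with $R=K+A'$. The density $p$ is unchanged on $\{x\le R\}$, while
\[
M(x>R)\le e^{(2-4K-2R+A')D}\le e^{(2-6K)D}.
\]
So \eqref{tail} holds for $t\le r\le K$ with an extra factor $2$, which the bounds of Lemma~\ref{mass} absorb. The only change in the theorems is that $\ell$ and $\ell_N$ are now constant outside $B_{R\delta}$; they are likewise constant outside a ball in \cite{BMNW}.
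\end{remark}

\subsection{Proof of Corollary \ref{cor}}\label{sec:algpf}

The proof of part iv) used Assumption~\ref{ass}~ii) only through the bound $q\le e^{-c_0N}$. It therefore suffices to show that $q\le e^{-D/2}$ on $E$, and to take $c_0=\kappa_-/2$. Since $\mathrm Ee^{\|\xi\|^2/4}=2^{D/2}$, we have $\Pr(\|\xi\|>2\sqrt D)\le2^{D/2}e^{-D}\le e^{-D/2}$. A rejected proposal causes no move. So it remains to check that the proposal lies within distance $t\delta$ of $\theta$ whenever $\theta\in B_{K\delta}$ and $\|\xi\|\le2\sqrt D$. Below, implicit constants do not depend on $N$ or on $c_1\le1$.

For pCN the distance is at most $\beta K\delta+2\sqrt{\beta D\|\Sigma\|_{\rm op}}$. Here $D\|\Sigma\|_{\rm op}$ equals $1$ in case a) and $D$ in case b), so the distance is $O(\sqrt{c_1}\,\delta)$.

For MALA, both $w$ and $\sqrt w$ are Lipschitz, so \eqref{lik} gives $\|\nabla\ell_N\|=O(D/\delta)$ on $E$. Also $\|\nabla\log\pi(\theta)\|\le D^{1+2b}K\delta=O(D/\delta)$. Since $\gamma\le c_1\kappa_+\delta^2/D$, the distance is at most $O(\gamma D/\delta)+2\sqrt{2\gamma D}=O(\sqrt{c_1}\,\delta)$.

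In both cases it is at most $t\delta$ once $c_1$ is small enough. \qed

\begin{thebibliography}{BMNW23}\small

\bibitem[AGR26]{AGR26} S. Agrawal, S. Grazzi and G. O. Roberts. On micromodes in Bayesian posterior distributions and their implications for MCMC. arXiv:2602.06931, 2026.

\bibitem[BMNW23]{BMNW} A. S. Bandeira, A. Maillard, R. Nickl and S. Wang. On free energy barriers in Gaussian priors and failure of cold start MCMC for high-dimensional unimodal distributions. \emph{Philos. Trans. Roy. Soc. A} 381, 2023. Section numbers refer to arXiv:2209.02001.

\bibitem[BGJ20]{BGJ20} G. Ben Arous, R. Gheissari and A. Jagannath. Algorithmic thresholds for tensor PCA. \emph{Ann. Probab.} 48, 2020.

\bibitem[BWZ20]{BWZ20} G. Ben Arous, A. S. Wein and I. Zadik. Free energy wells and overlap gap property in sparse PCA. \emph{Conference on Learning Theory}, 2020.

\bibitem[BN21]{BN21} J. Bohr and R. Nickl. On log-concave approximations of high-dimensional posterior measures and stability properties in non-linear inverse problems. arXiv:2105.07835, 2021.

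\bibitem[Bre14]{B14} B. J. Brewer. Inference for trans-dimensional Bayesian models with diffusive nested sampling. arXiv:1411.3921, 2014.

\bibitem[Dal17]{D17} A. S. Dalalyan. Theoretical guarantees for approximate sampling from smooth and log-concave densities. \emph{J. R. Stat. Soc. Ser. B} 79, 2017.

\bibitem[DM19]{DM19} A. Durmus and \'E. Moulines. High-dimensional Bayesian inference via the unadjusted Langevin algorithm. \emph{Bernoulli} 25, 2019.

\bibitem[GGV00]{GGV00} S. Ghosal, J. K. Ghosh and A. W. van der Vaart. Convergence rates of posterior distributions. \emph{Ann. Statist.} 28, 2000.

\bibitem[HZ25]{HZ25} Y. He and C. Zhang. On the query complexity of sampling from non-log-concave distributions. arXiv:2502.06200, 2025.

\bibitem[Jer03]{J03} M. Jerrum. \emph{Counting, Sampling and Integrating: Algorithms and Complexity}. Birkh\"auser, 2003.

\bibitem[LL99]{LL99} W. V. Li and W. Linde. Approximation, metric entropy and small ball estimates for Gaussian measures. \emph{Ann. Probab.} 27, 1999.

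\bibitem[LS93]{LS93} L. Lov\'asz and M. Simonovits. Random walks in a convex body and an improved volume algorithm. \emph{Random Structures Algorithms} 4, 1993.

\bibitem[NW20]{NW20} R. Nickl and S. Wang. On polynomial-time computation of high-dimensional posterior measures by Langevin-type algorithms. arXiv:2009.05298, 2020.

\bibitem[Ski06]{S06} J. Skilling. Nested sampling for general Bayesian computation. \emph{Bayesian Anal.} 1, 2006.

\bibitem[Wan26]{W26} S. Wang. Global polynomial-time estimation in statistical nonlinear inverse problems via generalized stability. arXiv:2601.09007, 2026.

\end{thebibliography}
\end{document}
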